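\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\integer}{\mathbb Z}
\newcommand{\rational}{\mathbb Q}
\newcommand{\torus}{\mathbb T}
\newcommand{\Lie}{\mathfrak}
\newcommand{\zar}{\overline}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

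\begin{document}

\title{Superrigid subgroups of connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski-dense subgroup of a simply connected Lie group~$G$ with radical~$R$. Witte proved that $\Gamma$ is superrigid if $\Gamma$ is discrete and $G$ is solvable. We remove both assumptions. A discrete $\Gamma$ is superrigid in~$G$ whenever its image in $G/R$ is superrigid, although the converse fails. For arbitrary~$\Gamma$, superrigidity is equivalent to an equality of two dimensions, together with a condition on abelianizations that can be omitted if $\Gamma$ is finitely generated. We also characterize the superrigid solvable subgroups of all connected Lie groups, without assuming closedness, Zariski density, or simple connectivity. This corrects the published classification for closed subgroups of simply connected, solvable groups.
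\end{abstract}

\maketitle

\section{Introduction}

Witte \cite[Thm.~1.4]{W97} proved a solvable counterpart of Margulis superrigidity~\cite{Margulis}: discrete, Zariski-dense subgroups of simply connected, solvable Lie groups are superrigid. For groups that are not solvable, reductions to the semisimple case are known for lattices (\cite{W95}, \cite[\S2.3]{W02}) and for $S$-arithmetic groups \cite{WS}, with small variations in the definition of superrigidity. Nonarchimedean targets are treated in~\cite{MS}. Here we give such a reduction for all Zariski-dense subgroups, discrete or not, and we settle the case of solvable subgroups in every connected Lie group.

\begin{defn}
A \emph{Lie subgroup} of a connected Lie group~$G$ is a subgroup~$\Gamma$ with a Lie group structure, with any number of components, for which the inclusion is continuous. The main examples are closed subgroups, and \emph{arbitrary} subgroups with the discrete topology. Homomorphisms are continuous, and representations are real and finite dimensional.

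For a subgroup $X$ of $\GL_n(\real)$, let $\zar X$ be the identity component, in the ordinary topology, of the Zariski closure of~$X$ in $\GL_n(\real)$. As in~\cite{W97}, $\Gamma$ is \emph{superrigid} in~$G$ if each representation~$\alpha$ of~$\Gamma$ agrees on a finite-index subgroup with some homomorphism $\sigma\colon G\to\zar{\alpha(\Gamma)}$. We then say that $\sigma$ \emph{virtually extends}~$\alpha$.
\end{defn}

\begin{defn}
$\Gamma$ is \emph{Zariski dense} in~$G$ if $\zar{\Ad_G\Gamma}=\zar{\Ad G}$. The group $G$ is \emph{algebraically simply connected} if every representation of its Lie algebra integrates to~$G$. Simply connected groups have this property.
\end{defn}

Our first theorem removes solvability. Its case $G=R$ contains the superrigidity theorems \cite[Thms.~1.4 and~1.5]{W97}.

\begin{thm}\label{closed}
Let $\Gamma$ be a closed, Zariski-dense subgroup of an algebraically simply connected Lie group~$G$ with radical~$R$. Assume $\Gamma/(\Gamma\cap R)$ is superrigid in $G/R$. Then $\Gamma$ is superrigid in~$G$ iff the closure of $[\Gamma,\Gamma]$ contains $(\Gamma\cap[G,R])^\circ$. In particular, $\Gamma$ is superrigid if it is discrete.
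\end{thm}

To remove closedness, and the assumption about $G/R$, we use some numerical invariants.

\begin{defn}\label{invariants}
\ \begin{enumerate}
\item For a subgroup $X$ of $\GL_n(\complex)$ with Zariski closure~$\mathbf X$, let $\delta(X)$ be $\dim\mathbf X$ minus the dimension of a maximal torus of $\Rad\mathbf X$. For a representation $\alpha$ of~$\Gamma$, put $\delta(\alpha)=\delta(\alpha(\Gamma))$. Let $d(\Gamma)=\sup_\alpha\delta(\alpha)\le\infty$.
\item Let $h$ denote Hirsch length (torsion-free rank). For a solvable Lie group~$\Lambda$, put
$\rank\Lambda=\dim\Lambda-h(\pi_1\Lambda)+h(\Lambda/\Lambda^\circ)$.
For the discrete topology, this is $h(\Lambda)$.
\item Put $X^\ab=X/\cl[X,X]$, where $\cl$ is the closure in the Lie group~$X$. Call $\Gamma$ \emph{tame} in~$G$ if every finite-index subgroup~$\Gamma'$ has a decomposition $(\Gamma')^\ab=A\times F$, where $F$ is discrete of finite exponent, $A/A^\circ$ is torsion free, and $A$ maps isomorphically onto a closed subgroup of~$G^\ab$.
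\item If $G$ is algebraically simply connected and $\Gamma$ is Zariski dense, let $\hull\Gamma$ be the preimage in~$G$ of the span of~$\Gamma$ in the vector space $G^\ab$. This is the smallest connected Lie subgroup that contains~$\Gamma$ (see~\ref{hull}).
\end{enumerate}
\end{defn}

\begin{thm}\label{dense}
Let $\Gamma$ be a Zariski-dense Lie subgroup of an algebraically simply connected Lie group~$G$ with radical~$R$, and let $\Lambda=\Gamma\cap R$. Then
\[ d(\Gamma/\Lambda)+\rank\Lambda\ \ge\ \dim\hull\Gamma , \]
and $\Gamma$ is superrigid in~$G$ iff equality holds and $\Gamma$ is tame. If $\Gamma$ is finitely generated, then equality alone suffices.
\end{thm}

If $\Gamma/\Lambda$ is superrigid in $G/R$, then $d(\Gamma/\Lambda)$ is simply $\dim G/R$. For solvable~$G$, the theorem says that a finitely generated, Zariski-dense subgroup is superrigid iff $h(\Gamma)=\dim\hull\Gamma$. For instance, if $\lambda>1$, then $x\mapsto x+1$ and $x\mapsto\lambda x$ generate a nondiscrete subgroup of the connected affine group of the line, and this subgroup is superrigid iff $\lambda$ is rational.

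The case of lattices suggests that the assumption about $G/R$ in Thm.~\ref{closed} might be necessary. It is not, and this is why $d(\Gamma/\Lambda)$ appears in Thm.~\ref{dense}.

\begin{prop}\label{noconverse}
There is a finitely generated, discrete, Zariski-dense, superrigid subgroup of a simply connected Lie group~$G$ whose image in $G/\Rad G$ is not superrigid.
\end{prop}

Theorem~\ref{criterion} below is a criterion that applies to every Lie subgroup of every connected Lie group. For solvable subgroups it takes the following form.

\begin{defn}
Let $\rho$ be a representation of~$G$, and $H=\zar{\rho(G)}$. Call $\rho$ \emph{adapted} to~$\Gamma$ if $\zar{\rho(\Gamma)}=H$, and $\pi_1(\Gamma^\ab)$ and $\pi_1(G^\ab)$ have the same image in $\pi_1(H^\ab)$. The second condition is vacuous if $G$ is algebraically simply connected.
\end{defn}

\begin{thm}\label{solvable}
A solvable Lie subgroup~$\Gamma$ of a connected Lie group~$G$ is superrigid iff $\Gamma$ is tame and $G$ has a representation~$\rho$, adapted to~$\Gamma$, such that the unipotent radical of $\zar{\rho(G)}$ has dimension $\rank\Gamma$.
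\end{thm}

\begin{cor}\label{quotient}
Let $\Gamma$ be a solvable Lie subgroup of a connected Lie group~$G$. In each of the following cases, $\Gamma$ is superrigid iff there is a homomorphism $p$ from~$G$ onto a simply connected, solvable Lie group~$B$, such that $p(\Gamma)$ is Zariski dense in~$B$ and the stated condition holds.
\begin{enumerate}
\item For finitely generated~$\Gamma$: $h(\Gamma)=\dim\hull p(\Gamma)$.
\item For polycyclic~$\Gamma$, and hence for discrete subgroups of~$G$: $p|_\Gamma$ has finite kernel and discrete image.
\item For closed~$\Gamma$ in a simply connected, solvable~$G$: $p|_\Gamma$ is a closed embedding, and $(p(\Gamma)\cap[B,B])^\circ\subset\cl[p(\Gamma),p(\Gamma)]$.
\end{enumerate}
\end{cor}

In the setting of~(3), it is asserted in \cite[Thm.~3.8 and Cor.~1.6]{W97} (see also \cite[Cor.~2.1]{W02}) that superrigidity forces a splitting $G=A\rtimes B$, with a finite-index subgroup of~$\Gamma$ Zariski dense in the \emph{subgroup}~$B$. This is false, so quotients must be used.

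\begin{eg}
Let $G=\complex\rtimes\real$, where $t$ acts by $e^{2\pi it}$, and let $\Gamma$ be generated by $(1,1)$. The projection to~$\real$ maps $\Gamma$ isomorphically onto~$\integer$, so $\Gamma$ is superrigid. A proper connected subgroup of~$G$ lies in~$\complex$ or is conjugate to~$\real$. Since $(0,n)$ is central for $n\in\integer$, no such subgroup contains $(n,n)$ with $n\neq0$. So $B=G$ is the only candidate. But $\Ad_G\Gamma$ is unipotent and $\Ad G$ is not. (The argument in~\cite{W97} infers the density of $K\Gamma$ in~$G$ from the density of $\Gamma$ in $G/K$. That step fails here, with $K=\complex$.)
\end{eg}

\begin{rem}
Working with the Zariski closure of a graph is taken from \cite{W97}. The use of a largest algebraic hull goes back to Mostow~\cite{Mostow}. The equality $d(\Gamma)=h(\Gamma)$ (cf.~\ref{d=rank}) is in essence due to him for polycyclic groups, and to Arapura and Nori \cite[\S2]{AN} for abstract solvable groups of finite rank. Finiteness of $d(\Gamma)$ is a variant of the representation superrigidity of~\cite{BLMM}. Proposition~\ref{noconverse} modifies the fiber products of Bass and Lubotzky~\cite{BL}. We do not determine which Zariski-dense subgroups of semisimple groups are superrigid; Thms.~\ref{closed} and~\ref{dense} are reductions to that setting.
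\end{rem}

\section{Preliminaries}

We freely use the basic theory of Lie groups and algebraic groups \cite{Borel,Hochschild}, including the following facts. The group $\zar X$ contains a finite-index subgroup of~$X$, and does not change when $X$ is replaced by a finite-index subgroup. If $X$ is a connected Lie subgroup of $\GL_n(\real)$, then $[X,X]=[\zar X,\zar X]=\zar{[X,X]}$, and the radical of this group is $[X,\Rad X]$, which is unipotent. Connected unipotent groups are Zariski closed and contractible. Finite-index subgroups of Lie groups are open.

The function $\delta$ is additive in exact sequences of algebraic groups, and vanishes exactly when the identity component is a torus. The homotopy exact sequence shows that $\rank$ is additive in exact sequences of solvable Lie groups.

\begin{lem}\label{basic}
Let $\Gamma$ be a Lie subgroup of a connected Lie group~$G$.
\begin{enumerate}
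\item Every representation $\sigma$ of~$G$ has $\delta(\sigma)\le\dim G$. Hence $d(\Gamma)\le\dim G$ if $\Gamma$ is superrigid.
\item If $\Gamma'$ has finite index in~$\Gamma$, then $d(\Gamma')=d(\Gamma)$. If $\Gamma$ is superrigid, so is~$\Gamma'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H=\zar{\sigma(G)}$, and let $U$ be its largest abelian unipotent quotient. Then
\begin{equation}\label{deltaH}
\delta(H)=\dim[H,H]+\dim U .
\end{equation}
Now $[G,G]$ maps onto $[H,H]$, and $G/[G,G]$ maps onto~$U$.

(2) A representation of $\Gamma'$ is a direct summand of the restriction to~$\Gamma'$ of the induced representation, and the Zariski closure of the image of~$\Gamma'$ preserves this summand.
\end{proof}

\begin{lem}\label{upper}
If $\Lambda$ is a closed, solvable, normal subgroup of a Lie group~$\Gamma$, then $d(\Gamma)\le d(\Gamma/\Lambda)+\rank\Lambda$.
\end{lem}

\begin{proof}
By induction, we may assume $\Lambda$ is abelian. Let $\mathbf X$ and $\mathbf Y$ be the Zariski closures of $\alpha(\Gamma)$ and $\alpha(\Lambda)$, for some representation~$\alpha$. Then $\delta(\mathbf X/\mathbf Y)\le d(\Gamma/\Lambda)$. The unipotent factor of the abelian group~$\mathbf Y$ is a vector space spanned by a homomorphic image of~$\Lambda$, so $\delta(\mathbf Y)\le\rank\Lambda$.
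\end{proof}

\begin{lem}[{Malcev, see \cite[Chap.~II]{Raghunathan}}]\label{malcev}
Let $\Delta$ be a subgroup of a connected unipotent group~$N$, with $\zar\Delta=N$. If $\Delta$ is discrete, then it is cocompact and finitely generated. If $\Delta$ is finitely generated, then $h(\Delta)\ge\dim N$, with equality iff $\Delta$ is discrete. \qed
\end{lem}

By a \emph{character}, we mean a homomorphism to the circle~$\torus$.

\begin{lem}\label{tame}
For a Lie subgroup $\Gamma$ of a connected Lie group~$G$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is tame;
\item every homomorphism from a finite-index subgroup of~$\Gamma$ to a connected, abelian Lie group virtually extends to~$G$;
\item every character of a finite-index subgroup of~$\Gamma$ virtually extends to~$G$.
\end{enumerate}
In particular, superrigid subgroups are tame.
\end{lem}

\begin{proof}
$(1\Rightarrow2)$ A homomorphism from a closed subgroup $A$ of $G^\ab$ to $\real$ or~$\torus$ extends to~$G^\ab$. The remaining error factors through~$F$, so it has finite image. The implication $(2\Rightarrow3)$ is trivial.

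$(3\Rightarrow1)$ Let $E=(\Gamma')^\ab$. Since $E^\circ$ is open and divisible, $E=E^\circ\times D$ with $D$ discrete. Let $f\colon\widehat{G^\ab}\to\widehat E$ be the map of Pontryagin duals. Its domain is a $\sigma$-compact Lie group, and (3) says that each element of $\widehat E$ is the sum of a torsion element and an element of the image of~$f$. So the compact group $\widehat D\subset\widehat E$ is the union of the $\sigma$-compact subgroups $\{\chi\in\widehat D\mid m\chi\in\operatorname{im}f\}$, for $m\ge1$. By Baire's theorem, one of them is open, and hence has finite index. After enlarging~$m$, we have $m\widehat D\subset\operatorname{im}f$. By the open mapping theorem, the compact group $m\widehat D$ is a Lie group. Its dual, which is $D$ modulo its $m$-torsion, is therefore finitely generated. Thus $D=\integer^b\times F$, with $F$ of finite exponent.

Let $A=E^\circ\times\integer^b$. The torsion subgroup of $\widehat A$ is countable, lies in the identity component, and generates $\widehat A$ together with the image of $\widehat{G^\ab}$. That image is therefore open, by Baire's theorem, so it contains the torsion and is all of~$\widehat A$. Dually, $A\to G^\ab$ is a closed embedding.
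\end{proof}

\begin{notation}\label{setup}
Suppose $G$ is algebraically simply connected. Let $R=\Rad G$ and $N=[G,R]$, and, for a Lie subgroup~$\Gamma$, let
\[ \Lambda=\Gamma\cap R,\qquad \Delta=\Gamma\cap N . \]
Realize $V=\Lie g/[\Lie g,\Lie g]$ as a unipotent group. The projection $\Lie g\to V$ integrates to $v\colon G\to V$. Since $V$ is simply connected and $v(R)=V$, the kernels of $v$ and $v|_R$ are connected, so they are $[G,G]$ and~$N$. Let $W$ be the span of $v(\Gamma)$. For Zariski-dense~$\Gamma$, we have
\begin{equation}\label{dimhull}
\dim\hull\Gamma=\dim[G,G]+\dim W=\dim G/R+\dim N+\dim W .
\end{equation}
Let $\rho_1=v\oplus\Ad_{G/R}$; its derivative has kernel~$\Lie n$. Let $\rho_0$ be the sum of $\rho_1$ and a locally faithful representation, which exists by Ado's theorem. Since $\rho_0(N)$ is unipotent, hence simply connected, $\rho_0$ is faithful on~$N$. We identify $N$ and $\Lie g$ with their images under~$\rho_0$.
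\end{notation}

\begin{lem}\label{hull}
Let $\Gamma$ be a Zariski-dense Lie subgroup of an algebraically simply connected group~$G$.
\begin{enumerate}
\item The Lie algebra $\Lie x$ of $\zar{\rho_0(\Gamma)}$ satisfies $[\Lie x,\Lie x]=[\Lie g,\Lie g]$. Hence, every connected Lie subgroup that contains $\Gamma$ contains $[G,G]$.
\item The maximum of $\delta(\rho)$, over the representations $\rho$ of~$G$ that are adapted to~$\Gamma$, is $\dim\hull\Gamma$.
\item If $\Gamma/\Lambda$ is superrigid in $G/R$, then $\zar{[\Gamma',\Gamma'\cap R]}=N$ for every finite-index subgroup $\Gamma'$ of~$\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathbf G$ and $\mathbf X$ be the identity components of the Zariski closures of $\rho_0(G)$ and $\rho_0(\Gamma)$. The kernel of the action of $\mathbf G$ on~$\Lie g_\complex$ is its center, so density gives $\mathbf G=\mathbf X\,Z(\mathbf G)^\circ$. Hence $[\mathbf X,\mathbf X]=[\mathbf G,\mathbf G]$.

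(2) Let $\rho$ be adapted, and $H=\zar{\rho(G)}$. In~\eqref{deltaH}, the map $G\to U$ factors through~$V$, and $W$ maps onto~$U$. So $\delta(\rho)\le\dim\hull\Gamma$.

The group $Z(\mathbf G)^\circ$ is the product of a torus and a vector group. So it has an $\real$-subgroup $\mathbf C$ such that $\mathbf X\to\mathbf G/\mathbf C$ is surjective with finite kernel. The representation $\rho$ of~$G$ in $\mathbf G/\mathbf C$ is adapted. Since $\mathbf X$ maps onto~$W_\complex$, part~(1) gives $\delta(\rho)=\delta(\mathbf X)\ge\dim[G,G]+\dim W$.

(3) Let $\Lie y$ be the Lie algebra of $\zar{\rho_0(\Lambda)}$. Then $\Lie x/\Lie y$ is the Lie algebra of the Zariski closure of a representation of $\Gamma/\Lambda$, so superrigidity implies that it is semisimple. Therefore
\[ [\Lie x,\Lie y]\supset[\Lie x,\rad\Lie x]=\rad[\Lie x,\Lie x]=\rad[\Lie g,\Lie g]=\Lie n . \]
This suffices, because the Zariski closure of the commutator of two subgroups is the commutator of their Zariski closures when one normalizes the other.
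\end{proof}

\begin{defn}
A representation $\alpha$ of~$\Gamma$ is \emph{maximal} if $\delta(\alpha)=d(\Gamma)$ and, subject to this, the center of a semisimple Levi subgroup of $\zar{\alpha(\Gamma)}$ has the largest possible order.
\end{defn}

Maximal representations exist if $d(\Gamma)<\infty$, because the order of the center of a connected, linear, semisimple group is bounded in terms of its dimension. For solvable~$\Gamma$, the second requirement is vacuous.

\begin{lem}\label{central}
Let $\rho$ and $\alpha$ be representations of a Lie group~$\Gamma$, with $\delta(\rho)=d(\Gamma)$. Let $H=\zar{\rho(\Gamma)}$ and $H'=\zar{(\rho\oplus\alpha)(\Gamma)}$, and let $Z$ be the kernel of the surjection $q\colon H'\to H$. Then $Z$ is central in~$H'$, has finitely many components, and has no nontrivial unipotent elements. The group $Z\cap[H',H']$ is discrete, and it is trivial if $\rho$ is maximal.
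\end{lem}

\begin{proof}
We have $\delta(H')\le d(\Gamma)=\delta(H)$. So the kernel of the corresponding map of algebraic groups is a finite extension of a torus, and $Z$ is open in its group of real points. This gives the claims about components and unipotent elements. The identity component of $Z\cap[H',H']$ lies in the radical of $[H',H']$, which is unipotent, so it is trivial. For $z\in Z$, the commutators $[x,z]$ with $x\in H'$ form a connected subset of this discrete group. So $z$ is central.

Write $[H',H']=L'N'$, with $L'$ a Levi subgroup and $N'$ normal and unipotent. Then $L'$ covers the Levi subgroup $q(L')$ of~$H$. If $\rho$ is maximal, this covering is an isomorphism. Suppose $ln\in Z$, with $l\in L'$ and $n\in N'$. Then $q(l)$ lies in $q(L')\cap q(N')=e$, so $l=e$. Thus $n$ is a unipotent element of~$Z$, so $n=e$.
\end{proof}

\section{The main results and their proofs}

We first show that only characters and one further representation need to be extended (see~\ref{criterion}). We then compute $d(\Gamma)$ (see \ref{additive} and~\ref{d=rank}), and deduce the results of the introduction.

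\begin{thm}\label{criterion}
A Lie subgroup $\Gamma$ of a connected Lie group~$G$ is superrigid iff $\Gamma$ is tame and $G$ has a representation~$\rho$, adapted to~$\Gamma$, such that $\rho|_\Gamma$ is maximal. If $G$ is algebraically simply connected, maximality can be replaced by the condition $\delta(\rho)=d(\Gamma)$.
\end{thm}

\begin{proof}
($\Leftarrow$) Let $\alpha$ be a representation of~$\Gamma$, and define $H$, $H'$, $q$, and~$Z$ as in Lem.~\ref{central}. Let $\Gamma'$ be a finite-index subgroup that $\rho\oplus\alpha$ maps into~$H'$. We claim that $\rho\colon G\to H$ lifts to a homomorphism $\rho'\colon G\to H'$.

Since $Z\cap[H',H']$ is discrete, $\Lie z$ has a complement in $\Lie h'$ that contains $[\Lie h',\Lie h']$. So the derivative of $\rho$ lifts. If $G$ is algebraically simply connected, this proves the claim.

In the general case, maximality gives $Z\cap[H',H']=e$, so $H'$ is the fiber product of $H$ and $(H')^\ab$ over $H^\ab$. It is therefore enough to lift $G^\ab\to H^\ab$ to $(H')^\ab$. Write $G^\ab$ as a product of lines and circles. The lines can be lifted. A circle can be lifted if its class in $\pi_1(H^\ab)$ comes from $\pi_1((H')^\ab)$, because $\pi_1(C)=\operatorname{Hom}(\torus,C)$ for any connected, abelian Lie group~$C$. Since $\rho$ is adapted, the class comes from $\pi_1(\Gamma^\ab)$. By tameness, the identity components of $\Gamma^\ab$ and $(\Gamma')^\ab$ both map isomorphically onto the image of $\Gamma^\circ$ in~$G^\ab$. So the class comes from $\pi_1((\Gamma')^\ab)$, and hence from $\pi_1((H')^\ab)$. This proves the claim.

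Since $Z$ is central, $\gamma\mapsto\rho'(\gamma)^{-1}(\rho\oplus\alpha)(\gamma)$ is a homomorphism $\Gamma'\to Z$. It maps a finite-index subgroup into~$Z^\circ$, so it virtually extends to some $\zeta\colon G\to Z^\circ$ (see~\ref{tame}). The second component of $\rho'\zeta$ is a homomorphism $G\to\zar{\alpha(\Gamma)}$ that virtually extends~$\alpha$.

($\Rightarrow$) By Lems.~\ref{basic} and~\ref{tame}, $\Gamma$ is tame and has a maximal representation~$\alpha$. Let $H=\zar{\alpha(\Gamma)}$, and let $\Sigma$ be the set of virtual extensions $G\to H$ of~$\alpha$. Every $\sigma\in\Sigma$ has $\zar{\sigma(\Gamma)}=\zar{\sigma(G)}=H$, so only the condition on fundamental groups is at issue. Let $\Gamma'=\alpha^{-1}(H)$, and write $(\Gamma')^\ab=A\times F$ as in Defn.~\ref{invariants}. Let $\Pi=\pi_1(H^\ab)$, and let $\Pi_0\subset\Pi$ be the image of $\pi_1(A)=\pi_1(\Gamma^\ab)$. We must find $\rho\in\Sigma$ with $\rho_*\pi_1(G^\ab)\subset\Pi_0$.

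\emph{Step 1. For each $m\ge1$, some $\sigma_m\in\Sigma$ maps $\pi_1(G^\ab)$ into $\Pi_0+m\Pi$.}
Divide the algebraic abelianization of~$H$ by its unipotent part and its maximal split torus. This gives a regular homomorphism $\kappa$ from $H$ onto a compact torus~$T$, and $\kappa_*$ embeds $\Pi$ in $\pi_1(T)$ with finite index. Let $c\colon T_m\to T$ be the finite cover corresponding to $\kappa_*(\Pi_0+m\Pi)$. It is a regular homomorphism of compact tori. The map $A\times F\to T$ induced by $\kappa\alpha$ lifts to $T_m$ on~$A$, because it lifts on~$A^\circ$ and $A/A^\circ$ is free. It has finite image on~$F$. So there is a homomorphism $\beta$ from a finite-index subgroup of~$\Gamma'$ to~$T_m$, with $c\beta=\kappa\alpha$. By superrigidity, $\alpha\oplus\beta$ has a virtual extension $\sigma_m\oplus\tau$ with values in its Zariski closure. Then $c\tau=\kappa\sigma_m$, which proves the assertion.

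\emph{Step 2. Let $\Pi_1\subset\Pi$ consist of the classes of homomorphisms $\torus\to Z(H)$. Then the elements of $\Sigma$ induce only finitely many maps $\pi_1(G^\ab)\to\Pi/\Pi_1$.}
Let $M_1,\dots,M_r$ be the composition factors of the $H$-module $\Lie h_\complex$, and let $\lambda\colon H\to(\complex^\times)^r$ be given by the determinants on them. For $\sigma\in\Sigma$, each $M_i$ is an irreducible $G$-module, and $[\Lie h,\Lie h]$ is a quotient of $[\Lie g,\Lie g]$. So $M_i$ is trivial or is a composition factor of~$\Lie g_\complex$. Hence there are only finitely many possibilities for $\lambda\sigma$. It now suffices to show that $\Pi_1$ has finite index in the kernel of $\lambda_*\colon\Pi\to\integer^r$.

The kernel of the surjection $\Rad H\to H^\ab$ has finitely many components, so each element of $\Pi$ has a nonzero multiple that is represented by a homomorphism $\theta\colon\torus\to\Rad H$. By Lie's theorem, $\theta(\torus)$ acts by scalars on each~$M_i$. If the class lies in $\ker\lambda_*$, these scalars are trivial. Then $\theta(\torus)$, being compact, acts trivially on~$\Lie h$, so it is central. Thus the finitely generated group $(\ker\lambda_*)/\Pi_1$ is torsion, and hence finite.

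\emph{Step 3. Correction by a central homomorphism.}
By Step~2, some $\sigma\in\Sigma$ induces the same map to $\Pi/\Pi_1$ as $\sigma_{m!}$, for infinitely many~$m$. Therefore
\[ \sigma_*\pi_1(G^\ab)\subset\bigcap_m(\Pi_0+\Pi_1+m!\,\Pi)=\Pi_0+\Pi_1 . \]
Regard $A$ as a closed subgroup of~$G^\ab$. Its maximal compact subgroup $K_A$ is a torus, so the maximal compact subgroup of $G^\ab$ is $K_A\times K$, for some torus~$K$. Then $A\times K$ is a closed subgroup of~$G^\ab$. Let $C$ be the maximal compact torus of $Z(H)$. Working with one circle factor of $K$ at a time, choose $\psi\colon K\to C$ with $(\sigma_*+\psi_*)\pi_1(K)\subset\Pi_0$. Extend $\psi$ trivially over~$A$, and then to all of~$G^\ab$. Since $\psi(F)$ is finite, $\rho=\sigma\psi$ belongs to~$\Sigma$. It maps $\pi_1(G^\ab)=\pi_1(A)\oplus\pi_1(K)$ into~$\Pi_0$.
\end{proof}

\begin{lem}\label{fg}
If $\Gamma$ is finitely generated, and $G$ has an adapted representation~$\rho$ with $\delta(\rho)=d(\Gamma)$, then $\Gamma$ is tame.
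\end{lem}

\begin{proof}
A character of a finite-index subgroup $\Gamma'$ virtually agrees with $e^{i\phi}$, for some homomorphism $\phi\colon\Gamma'\to\real$. View $\phi$ as a unipotent representation, and apply Lem.~\ref{central} to $\rho|_{\Gamma'}$ and~$\phi$. The group $Z$ is unipotent, hence trivial. So $H'$ is the graph of a homomorphism $H\to\real$, whose composition with $\rho$ virtually extends~$\phi$. Now apply Lem.~\ref{tame}.
\end{proof}

\begin{prop}\label{additive}
Let $\Gamma$ be a Lie subgroup of an algebraically simply connected group~$G$, and assume $\Rad\Gamma^\circ\subset R$. Then $d(\Gamma)=d(\Gamma/\Lambda)+\rank\Lambda$.
\end{prop}

\begin{proof}
We use Notation~\ref{setup}. By Lem.~\ref{upper}, only the inequality $\ge$ is needed. Let $\Gamma_0,\dots,\Gamma_4$ be the normal subgroups $\Gamma\supset\Lambda\supset\Delta\supset\Delta^\circ\supset e$. If $\alpha_i$ is a representation of $\Gamma$ that is trivial on~$\Gamma_{i+1}$, for $0\le i\le 3$, then additivity of $\delta$ gives
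\[ \delta(\alpha_0\oplus\dots\oplus\alpha_3)\ge\sum_{i=0}^3\delta\bigl(\alpha_i(\Gamma_i)\bigr). \]
Here $\alpha_0$ may be any representation of $\Gamma/\Lambda$. So it suffices, given $i\in\{1,2,3\}$ and a natural number $k\le\rank(\Gamma_i/\Gamma_{i+1})$, to find $\alpha_i$ with $\delta(\alpha_i(\Gamma_i))\ge k$. For $i=3$, take $\rho_0|_\Gamma$.

For $i=1$, note that $\Gamma^\circ$ is the product of a Levi subgroup, which lies in $[G,G]$, and its radical, which lies in~$\Lambda$. So $\Lambda/\Delta$ is an open subgroup of the abelian Lie group $\Gamma/(\Gamma\cap[G,G])$. Choose a homomorphism $\Lambda/\Delta\to\real^k$ whose image spans. It extends to the larger group, because $\real^k$ is divisible. Realizing $\real^k$ as a unipotent group gives~$\alpha_1$.

For $i=2$, let $\mathbf X$ and $\mathbf Y$ be the Zariski closures of $\rho_0(\Gamma)$ and $\rho_0(\Gamma^\circ)$. The group $\rho_1(\Gamma^\circ)$ is the direct product of a semisimple group and a subspace of~$V$, so $\delta(\rho_1(\Gamma^\circ))=\dim\Gamma-\dim\Delta$. Also $\delta(\mathbf Y)\le\dim\Gamma$ (see~\ref{basic}). The connected unipotent group $\mathbf Y\cap N$ is killed by the projection to the summand~$\rho_1$, so its dimension is at most $\dim\Delta$. Hence $\mathbf Y\cap N=\Delta^\circ$. Thus
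\[ \beta\colon\Gamma\to\mathbf X/\mathbf Y\subset\GL_n(\complex) \]
is trivial on $\Gamma^\circ$ and embeds $\Delta/\Delta^\circ$ as a unipotent group, which we may take to be upper triangular.

Filter $\beta(\Delta)$ by the first nonzero superdiagonal. The successive quotients are additive groups of complex vectors, and their ranks add up to $h(\Delta/\Delta^\circ)\ge k$. A unipotent triangular matrix and its logarithm have the same first nonzero superdiagonal. So there are $\gamma_1,\dots,\gamma_k\in\Delta$ for which the matrices $x_j=\log\beta(\gamma_j)$ are linearly independent over~$\rational$. The subspace
\[ \Bigl\{\,c\in\complex^k \Bigm| \textstyle\sum_jc_j\,\tau(x_j)=0\text{ for all }\tau\in\Aut\complex\,\Bigr\} \]
is invariant under all field automorphisms of~$\complex$. Its reduced echelon basis is therefore rational, so the subspace is zero. Finitely many automorphisms $\tau_1,\dots,\tau_s$ suffice to cut it out. The homomorphism $\beta'=\bigoplus_l\tau_l\circ\beta$ is continuous, since it is trivial on~$\Gamma^\circ$. The Zariski closure of $\beta'(\Delta)$ is unipotent, and its Lie algebra contains the $k$ elements $\log\beta'(\gamma_j)$, which are linearly independent over~$\complex$. Let $\alpha_2$ be $\beta'$, regarded as a real representation. Its complexification contains $\beta'$ as a summand, so $\delta(\alpha_2(\Delta))\ge k$.
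\end{proof}

\begin{cor}\label{d=rank}
If $\Gamma$ is a solvable Lie subgroup of a connected Lie group~$G$, then $d(\Gamma)=\rank\Gamma$.
\end{cor}

\begin{proof}
Neither side changes on passing to a finite-index subgroup. Also, if the equality holds for a solvable Lie group~$\Gamma_1$, then it holds for the quotient by a finitely generated, discrete, central subgroup~$D$, since Lem.~\ref{upper} gives
\[ \rank(\Gamma_1/D)\ge d(\Gamma_1/D)\ge d(\Gamma_1)-\rank D=\rank(\Gamma_1/D). \]
So we may pull $\Gamma$ back to the universal cover, and assume $G=S\ltimes R$ is simply connected, with $S$ semisimple.

Since $\Ad_GS$ has finite center, $Z(S)$ has a finite-index subgroup $D\cong\integer^k$ that is central in~$G$. Let $P$ be the identity component of the preimage in~$G$ of $\zar{\Ad_{G/R}\Gamma}$. Then $P$ is solvable, and the whole preimage is $P\,Z(S)$. So we may assume $\Gamma\subset PD$. Pull $\Gamma$ back under the covering $\widetilde P\times D\to PD$, whose kernel is central and finitely generated. The result is a Lie subgroup of the simply connected, solvable group $\widetilde P\times\real^k$, so Prop.~\ref{additive} applies.
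\end{proof}

\begin{proof}[Proof of Theorem~\ref{solvable}]
Combine Thm.~\ref{criterion} with Cor.~\ref{d=rank}. For a solvable group, $\delta$ is the dimension of the unipotent radical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
By density, the Lie algebra of $\Gamma$ is an ideal of~$\Lie g$, so $\Rad\Gamma^\circ\subset R$. By Prop.~\ref{additive}, the left side of the inequality is $d(\Gamma)$. By Lem.~\ref{hull}(2), the right side is the largest value of $\delta$ on an adapted representation. The conclusions follow from Thm.~\ref{criterion} and Lem.~\ref{fg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
($\Rightarrow$) By tameness, $(\Gamma^\ab)^\circ$ injects into $G^\ab$. Since $\Delta^\circ$ is trivial in $G^\ab$, it lies in $\cl[\Gamma,\Gamma]$.

($\Leftarrow$) Lemma~\ref{hull}(3) gives $\zar\Delta=N$. So $\Delta^\circ$ is normal in~$N$, the group $\Delta/\Delta^\circ$ is a cocompact lattice in $N/\Delta^\circ$, and $\rank\Delta=\dim N$ (see~\ref{malcev}). Cocompactness implies that $\Lambda N$ is closed. So $v$ maps $\Lambda/\Delta$ isomorphically onto a closed subgroup of~$W$, and $\rank(\Lambda/\Delta)\le\dim W$. Also $d(\Gamma/\Lambda)\le\dim G/R$ (see~\ref{basic}). By~\eqref{dimhull}, equality holds in Thm.~\ref{dense}.

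It remains to prove tameness. Let $\chi$ be a character of a finite-index subgroup~$\Gamma'$, which we may assume is normal. The derivative $d\chi$ is fixed by $\Ad\Gamma'$, and hence, by density, by $\Ad\Gamma$. Composing $\chi$ with the transfer map gives a character of~$\Gamma$ whose restriction to~$\Gamma'$ is $\gamma\mapsto\prod_{t\in\Gamma/\Gamma'}\chi(t\gamma t^{-1})$. Its derivative is $|\Gamma/\Gamma'|\,d\chi$. This character is trivial on $\cl[\Gamma,\Gamma]\supset\Delta^\circ$, so $\chi$ is trivial on~$\Delta^\circ$.

Let $\Lambda'=\Gamma'\cap R$. The group $N\cap\ker\chi$ contains $\Delta^\circ$ and $[\Gamma',\Lambda']$. By Lems.~\ref{hull}(3) and~\ref{malcev}, it is cocompact in~$N$, so it has finite index in~$\Delta$. Thus some power $\chi^m$ is trivial on $\Gamma'\cap N$, and $\chi^m|_{\Lambda'}$ is a character of the closed subgroup $v(\Lambda')$ of~$V$. Extend it to~$V$ and take an $m$th root. This gives a character $\psi$ of~$G$ such that $(\chi/\psi)^m$ factors through $\Gamma'/\Lambda'$. That group is superrigid in the perfect group $G/R$, so its characters have finite image. Hence $\psi$ virtually extends~$\chi$, and Lem.~\ref{tame} applies.
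\end{proof}

\begin{proof}[Proof of Corollary~\ref{quotient}]
We use the following construction twice. Suppose $\sigma$ is a representation of~$G$ with $\zar{\sigma(\Gamma)}=\zar{\sigma(G)}=H$, and $\sigma$ lifts to a homomorphism $p$ into the universal cover of~$H$. Then $B=p(G)$ is a connected subgroup of a simply connected, solvable group, so it is closed and simply connected \cite[Thm.~XII.2.2]{Hochschild}. The adjoint representation of $B$ factors through a regular representation of~$H$, so $p(\Gamma)$ is Zariski dense in~$B$.

(1) Given $p$, Lem.~\ref{hull}(2) provides a representation of~$B$ whose composition $\rho$ with~$p$ has $\zar{\rho(\Gamma)}=\zar{\rho(G)}$ and $\delta(\rho)=h(\Gamma)=d(\Gamma)$. It is adapted, since $\pi_1(B^\ab)=0$. So $\Gamma$ is superrigid, by Lem.~\ref{fg} and Thm.~\ref{solvable}.

Conversely, take $\rho$ from Thm.~\ref{solvable}, and let $H=\zar{\rho(G)}$. We have $\pi_1(\Gamma^\ab)=0$, and $\pi_1(H)=\pi_1(H^\ab)$ because $[H,H]$ is unipotent. So $\rho$ lifts to the universal cover, and we obtain $p$ and~$B$. Lemma~\ref{hull}(2) gives
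\[ h(\Gamma)=\delta(\rho)\le\dim\hull p(\Gamma)\le d(\Gamma)=h(\Gamma). \]

(2) Discrete subgroups of simply connected, solvable groups are polycyclic \cite[Chap.~III]{Raghunathan}. The reduction in the proof of Cor.~\ref{d=rank} preserves discreteness, so the same holds for discrete, solvable subgroups of~$G$.

Let $\Gamma$ be polycyclic, with $p(\Gamma)$ Zariski dense in~$B$. By Lem.~\ref{hull}(3), we may apply Lem.~\ref{malcev} to $p(\Gamma)\cap[B,B]$ in $[B,B]$. We may also apply it to the image of $\Gamma$ in its span in~$B^\ab$. If $h(\Gamma)=\dim\hull p(\Gamma)$, it follows that both of these groups are discrete and that $\Gamma\cap\ker p$ has Hirsch length zero. So $p|_\Gamma$ has discrete image and finite kernel. Conversely, those two properties imply $h(\Gamma)=\dim\hull p(\Gamma)$, by Thms.~\ref{closed} and~\ref{dense} applied to $p(\Gamma)$. Now use~(1).

(3) Sufficiency follows from Thm.~\ref{closed}. For necessity, note that $\rho_0$ is a closed embedding of~$G$, because it is a closed embedding of $N=\ker v$ and has $v$ as a summand. Apply the construction to a virtual extension $\sigma\colon G\to\zar{\rho_0(\Gamma)}$ of $\rho_0|_\Gamma$. Then $p$ is injective and proper on a finite-index subgroup of the torsion-free group~$\Gamma$, and hence on~$\Gamma$. The $V$-component of $\sigma$ factors through~$B^\ab$ and agrees with $v$ on~$\Gamma^\circ$. So an element of $\Gamma^\circ$ that maps into $[B,B]$ lies in $[G,G]$. By tameness, it lies in $\cl[\Gamma,\Gamma]$.
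\end{proof}

The last proof uses three further published results.

\begin{enumerate}
\item[(a)] Let $L$ be the group of integer points of the simply connected group $S=\operatorname{Sp}(2,1)$, for its standard $\rational$-form. Then $L$ is superrigid in~$S$ (\cite{Corlette,GS}; see \cite[Chap.~16]{Morris}). As a lattice in a simple group of real rank one, $L$ is finitely generated and acylindrically hyperbolic~\cite{Osin}.
\item[(b)] Any two finitely generated, acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient \cite[Cor.~7.4]{Hull}.
\item[(c)] An acylindrically hyperbolic group $Q$ has a hyperbolically embedded subgroup $E\cong\integer\times(\text{finite})$ \cite[Thm.~6.14]{DGO}. If $g$ is a sufficiently high power of the generator of~$\integer$, then its normal closure $M$ in~$Q$ is the free product of the groups $t\langle g\rangle t^{-1}$, where $t$ runs over a suitable left transversal of $EM$ in~$Q$ \cite{Sun}.
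\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{noconverse}]
Let $J$ be the free product of two copies of Higman's group~\cite{Higman}. It is finitely presented and acylindrically hyperbolic, and has no nontrivial finite quotients. Let $Q$ be a common quotient of $L$ and~$J$ as in~(b), and take $g$ and~$M$ from~(c). Sending each $tgt^{-1}$ to~$1$ defines a homomorphism $M\to\integer$. It is invariant under conjugation by~$Q$, because every conjugate of $g$ is conjugate in~$M$ to some $tgt^{-1}$.

Since $J$ is finitely presented and $L$ is finitely generated, finitely many elements of $\ker(L\to Q)$ suffice as relators to turn $L$ into a quotient of~$J$. Let $K$ be the normal closure in~$L$ of these elements and a preimage of~$g$. Then $L/K$ has no nontrivial finite quotients, and there is an $L$-invariant surjection $\phi\colon K\to M\to\integer$. Let
\[ P=\{\,(a,b)\in L\times L\mid ab^{-1}\in K\,\}. \]
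This group is generated by the diagonal and finitely many elements of $K\times e$. It is discrete in $S\times S$. It is also Zariski dense, because $K$ is an infinite normal subgroup of~$L$. The map $(a,b)\mapsto\phi(ab^{-1})$ is a homomorphism onto~$\integer$. So $k=h(P^\ab)$ is positive, and $P$ is not superrigid in $S\times S$.

Let $G=S\times S\times\real^k$, and let $\Gamma\subset G$ be the graph of $P\to P^\ab\otimes\real=\real^k$. Then $\hull\Gamma=G$ and $\Gamma\cap\Rad G=e$. By Thm.~\ref{dense}, it suffices to show $d(P)\le2\dim S+k$.

Given a representation $\alpha$ of~$P$, let $\mathbf H$, $\mathbf H_1$, and $\mathbf H_2$ be the Zariski closures of the images of $P$, $K\times e$, and $e\times K$. The group $P/(K\times K)\cong L/K$ has only trivial representations, because finitely generated linear groups are residually finite. So $\mathbf H=\mathbf H_1\mathbf H_2$. The two factors commute, so $\mathbf Z=\mathbf H_1\cap\mathbf H_2$ is central, and $\mathbf H/\mathbf Z\cong\mathbf H/\mathbf H_1\times\mathbf H/\mathbf H_2$. Each $\mathbf H/\mathbf H_i$ is the Zariski closure of a representation of~$L$. By~(a), its identity component is semisimple of dimension at most $\dim S$. Hence the unipotent radical $\mathbf U$ of~$\mathbf H$ lies in~$\mathbf Z$, and $\delta(\alpha)\le2\dim S+\dim\mathbf U$. Being central, $\mathbf U$ is a direct factor in the Levi decomposition of~$\mathbf H$. So it is spanned by a homomorphic image of~$P$, and $\dim\mathbf U\le k$.
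\end{proof}

\end{document}
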